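\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sres}{\mathop{\mathrm{sres}}}
\newcommand{\Str}{\mathop{\mathrm{Str}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dxt}{\,\mathrm{d}x\mathrm{d}\theta}
\newenvironment{pf}[1][Proof]{\par\noindent #1:\ }{\hfill$\square$\par\bigskip}
\begin{document}

\title{All local conserved quantities of the supersymmetric Sawada-Kotera hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supersymmetric Sawada-Kotera equation belongs to the case $N=3$ of a family of Lax hierarchies, one for each odd order $N$. For every $N$ we determine all polynomial local conserved quantities and all local symmetries of nonnegative weight. There is one infinite series of fermionic conserved quantities. The number of bosonic ones is three for $N=3$, two for $N=7$ and one otherwise. We also show that the supersymmetric Sawada-Kotera flow is the square of a local odd flow, which has no counterpart for $N>3$.
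\end{abstract}

{\bf PACS}: 02.30.Ik; 05.45.Yv

{\bf Key Words}: conservation law; Lax representation; symmetry; supersymmetry

\section{Introduction}
The equation
\begin{equation}\label{ssk}
\phi_t+\phi_{xxxxx}+5\phi_{xxx}\phi'+5\phi_{xx}\phi'_x+5\phi_x\phi'^2=0
\end{equation}
was introduced by Tian and Liu \cite{tl} as a supersymmetric Sawada-Kotera (sSK) equation. Here $\phi=\xi+\theta u$ is an odd superfield and a prime stands for $\D=\partial_\theta+\theta\partial_x$. Its components obey
\begin{equation}\label{comp}
\begin{aligned}
u_t+u_{xxxxx}+5(uu_{xx})_x+5u^2u_x+5\xi_x\xi_{xxx}&=0,\\
\xi_t+\xi_{xxxxx}+5(u\xi_{xx})_x+5u^2\xi_x&=0.
\end{aligned}
\end{equation}
Tian and Liu found the Lax operator $L=(\D^3+\phi)^2$ and a recursion operator. They showed that the super residues of $L^{n/6}$ are conserved, and trivial for even $n$. They computed the cases $n=7,11$, and remarked that the equation has only fermionic conserved quantities. Later Popowicz \cite{pop} found an odd bi-Hamiltonian structure, a modified equation was studied in \cite{lpt}, and B\"acklund and Darboux transformations were constructed in \cite{mlx}. The equation also appears in the classification of scalar homogeneous integrable equations by Tian and Wang \cite{tw}.

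As far as we know, it has not been determined which local conserved quantities (\ref{ssk}) actually has. The purpose of this paper is to answer this question, both for $\D^3+\phi$ and for its analogues of every odd order $N$. For (\ref{ssk}), a basis consists of the integrated super residues of $L^{n/6}$ with $n\equiv7,11 \pmod{12}$, together with exactly three bosonic quantities,
\begin{equation}\label{three}
\int u\dx,\qquad \int\xi\xi_x\dx,\qquad
\int\Big(\frac12uu_{xx}+\frac16u^3+\frac12\xi\xi_{xxx}+u\xi\xi_x\Big)\dx .
\end{equation}
Thus the remark in \cite{tl} needs a correction, and among the infinitely many integrals of the classical Sawada-Kotera equation only the first two have local extensions. We determine the local symmetries as well. One of them is odd, and its square is the flow (\ref{ssk}).

The Lax hierarchies themselves are reductions of the super KP hierarchy \cite{mr} of a known kind, see \cite{uyi,fr,rs}. The new results are the two classification theorems. Our proofs use the symbolic method \cite{gd,sw,tw} and the idea of Zakharov and Schulman \cite{zs} that resonances of waves restrict integrals of motion. Resonances leave at most one candidate in each weight. We construct all these candidates, most of them nonlocal, and decide which are local.

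In section two we set up the hierarchies and their modifications. Section three computes the interaction of two plane waves. Conserved quantities are classified in section four and symmetries in section five. The last section lists some remaining questions.

\section{Supersymmetric Sawada-Kotera Hierarchies}
We use super-pseudodifferential operators $P=\sum p_j\D^j$ and write $\partial=\partial_x=\D^2$. The differential part of $P$ is $P_+$, and $P_-=P-P_+$. We put $\sres P=p_{-1}$ and $\Str P=\int\sres P\dxt$, where $\int(F^0+\theta F^1)\dxt=\int F^1\dx$. The functional $\Str$ vanishes on supercommutators \cite{mr}. The adjoint fixes functions and satisfies $\D^*=-\D$ and $(PR)^*=(-1)^{|P||R|}R^*P^*$. Hence $(\D^j)^*=\sigma_j\D^j$ with $\sigma_j=(-1)^{j(j+1)/2}$, and $\sres P^*=\sres P$.

Let $N=2m+1\ge3$. The general monic odd differential operator of order $N$ with $Q^*=\sigma_NQ$ is
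\[
Q=\D^N+\frac12\sum_{0\le j<N,\ \sigma_j=\sigma_N}\big(U_j\D^j+\sigma_N(U_j\D^j)^*\big).
\]
It contains $m$ superfields $U_j$. It has a unique odd root $\Lambda=Q^{1/N}=\D+\sum_{j\ge0}\lambda_j\D^{-j}$, and the $\lambda_j$ are differential polynomials. Indeed, $\lambda_j$ first enters $\Lambda^N$ with coefficient $N$ or $1$, according to its parity. Uniqueness gives $\Lambda^*=-\Lambda$. So $B_k=(\Lambda^{2k})_+$ is skew-adjoint for odd $k$, and
\begin{equation}\label{flow}
\frac{\partial Q}{\partial t_k}=[B_k,Q],\qquad k=1,3,5,\dots,
\end{equation}
are well defined flows, which commute by the usual argument. For $N=3$ we have $Q=\D^3+\phi$, and (\ref{ssk}) is the flow $\partial_t=9\partial_{t_5}$ \cite{tl}.

Let $\A$ be the algebra of complex polynomials in the components of the $U_j$ and their $x$-derivatives. A \emph{local conserved quantity} of a flow is a functional $\int P\dx$, where $P\in\A$ has no constant term, is taken modulo $\partial\A$, and satisfies $P_t\in\partial\A$. A \emph{local symmetry} is a derivation of $\A$, even or odd, which commutes with $\partial$ and with the flow. Neither is required to be invariant under the supersymmetry $S$, which acts by $\delta U_j=\eta(\partial_\theta-\theta\partial)U_j$ with $\eta$ an odd constant.

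We give $\partial$, $\theta$, $U_j$ and $\int\mathrm{d}x$ the weights $1$, $-\frac12$, $\frac{N-j}2\ge\frac32$ and $-1$. The flows are homogeneous, so each weight can be treated separately. Objects of integer weight are bosonic and the others are fermionic.

\subsection*{The modified system}
Following \cite{kw,fr}, we factorize $Q$. For odd superfields $\omega_i$, $i\in\mathbb{Z}/N$, of weight $\frac12$ put
\[
\psi_i=\omega_i+\omega_{i+1},\quad A_i=\D+\psi_i,\quad Q_i=A_iA_{i+1}\cdots A_{i+N-1},\quad \Lambda_i=Q_i^{1/N}.
\]
The change from $\omega$ to $\psi$ is invertible because $N$ is odd. Consider the system
\begin{equation}\label{mod}
\frac{\partial\omega_i}{\partial t_k}=K_i:=-\sres\Lambda_i^{2k}.
\end{equation}
Uniqueness of roots gives $\Lambda_iA_i=A_i\Lambda_{i+1}$. Therefore the differential operator
\[
(\Lambda_i^{2k})_+A_i-A_i(\Lambda_{i+1}^{2k})_+=A_i(\Lambda_{i+1}^{2k})_--(\Lambda_i^{2k})_-A_i
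\]
equals $K_i+K_{i+1}=\partial A_i/\partial t_k$, and $Q_0$ satisfies (\ref{flow}).

Unless stated otherwise we impose the constraint $\omega_{-i}=-\omega_i$, or equivalently $\psi_{-1-i}=-\psi_i$. It leaves $m$ superfields. It implies $Q_i^*=\sigma_NQ_{-i}$ and $\Lambda_i^*=-\Lambda_{-i}$, so it is preserved by (\ref{mod}). Thus $Q=Q_0$ is a Miura transformation. A tilde will denote the result of this substitution.

\subsection*{Symbols}
A \emph{plane wave} with wave number $\kappa$ is a value of the component fields of the form $e^{\kappa x}$ times constant Grassmann amplitudes of the proper parities. Let $v_1,\dots,v_d$ be plane waves and let $\epsilon_j$ be even parameters with $\epsilon_j^2=0$. The \emph{symbol} $P^{(d)}(v_1,\dots,v_d)$ is the coefficient of $\epsilon_1\cdots\epsilon_d$ in the value of $P$ at $\sum\epsilon_jv_j$. For a differential polynomial the symbols are polynomial in the $\kappa_j$ and determine $P$. If $P$ has no constant term, it is a total derivative exactly when each $P^{(d)}$ is divisible by $\kappa_1+\dots+\kappa_d$.

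We also use \emph{weakly nonlocal} expressions $P=P_0+\sum F_j\partial^{-1}G_j$, where $P_0,F_j,G_j$ are differential polynomials without constant terms. Their symbols are defined by $\partial^{-1}e^{\kappa x}=\kappa^{-1}e^{\kappa x}$. They have poles only where a proper partial sum of the $\kappa_j$ vanishes. We identify $P$ with its symbols, and $\int P\dx$ with their restrictions to $\sum\kappa_j=0$. Integration by parts remains valid. Along a flow with right-hand side $K$ we have
\begin{equation}\label{chain}
(P_t)^{(d)}(v_1,\dots,v_d)=\sum_{\emptyset\ne J\subset\{1,\dots,d\}}P^{(d-|J|+1)}\big(K^{(|J|)}(v_J),v_{J^c}\big).
\end{equation}

\begin{proposition}\label{miura}
(a) Let $a_i$ be constants with $a_{-1-i}=-a_i$, and let $\kappa+a_j-a_l\neq0$ for $0\le j<l<N$. Then the linearization of the Miura transformation at $\psi_i=\theta a_i$ is bijective on plane waves with wave number $\kappa$.

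(b) If $I$ is a local functional and $\tilde I=0$, then $I=0$.
\end{proposition}

\begin{pf}
(a) Both spaces have dimension $(m|m)$, so it suffices to prove injectivity. Suppose $\sum_iA_0\cdots A_{i-1}\delta\psi_iA_{i+1}\cdots A_{N-1}=0$, and let $l$ be the last index with $\delta\psi_l\ne0$. Cancel $A_{l+1}\cdots A_{N-1}$ and apply the rest to $e^{-a_lx}$, which is annihilated by $A_l$. We get $A_0\cdots A_{l-1}(\delta\psi_le^{-a_lx})=0$. This is impossible, since $A_j^2=\partial+a_j$ acts on such functions as the nonzero number $\kappa+a_j-a_l$.

(b) Let $I=\int P\dx$. As $\tilde P$ is a total derivative, it vanishes on $x$-independent fields. By (a) with $\kappa=0$ and distinct $a_i$, the Miura transformation of $x$-independent fields has an invertible Jacobian at some point. So $P$ also vanishes on $x$-independent fields, and $I^{(1)}=0$. If $I\neq0$, its first nonzero symbol $I^{(d)}$ therefore has $d\ge2$, and we may take all $\kappa_j\ne0$. Then $\tilde I^{(d)}\neq0$ by (a) with $a_i=0$.
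\end{pf}

\section{Interaction of Plane Waves}
For $\zeta^N=1$, $\zeta\ne1$, and a wave number $\kappa$, put
\[
q=\frac{\kappa}{1-\zeta^2},\qquad p=\zeta^2q=q-\kappa,\qquad
\Omega(\zeta,\kappa)=q^k-p^k=\frac{1-\zeta^{2k}}{(1-\zeta^2)^k}\,\kappa^k .
\]
When several waves occur, these quantities carry the index of the wave.

\begin{proposition}\label{two}
Consider (\ref{mod}) without the constraint. Let $f_1,f_2$ be odd superfields proportional to $e^{\kappa_jx+\Omega_jt_k}$, $j=1,2$. Then $\omega_i=\zeta_1^if_1$ solves the linearization at zero. If $\zeta=\zeta_1\zeta_2\ne1$ and $\kappa_1,\kappa_2$ are generic, then
\[
\omega_i=\epsilon_1\zeta_1^if_1+\epsilon_2\zeta_2^if_2+\epsilon_1\epsilon_2\zeta^if_{12}
\]
is a solution, where
\begin{equation}\label{f12}
f_{12}=\frac{f_1*f_2}{q_2-p_1}+\frac{f_2*f_1}{q_1-p_2},\qquad
f_1*f_2=\frac{\zeta_1}{1-\zeta_1}f_1'f_2+\frac1{1-\zeta_2}f_1f_2' .
\end{equation}
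\end{proposition}

\begin{pf}
We first solve $A_iW_{i+1}=W_i\D$ with $\sres W_i=\omega_i$, in the form
\[
W_i=1+\epsilon_1\zeta_1^iR_1+\epsilon_2\zeta_2^iR_2+\epsilon_1\epsilon_2\zeta^iR_{12}.
\]
For $R=(F\D+G)(\partial-p)^{-1}$, with $F$ odd and $G$ even, one has
\[
R\D-\zeta\D R=(1+\zeta)F+\big\{[(1-\zeta)G-\zeta F']\D+(1+\zeta)pF-\zeta G'\big\}(\partial-p)^{-1}.
\]
The first order equation $R_j\D-\zeta_j\D R_j=(1+\zeta_j)f_j$ is therefore solved by
\begin{equation}\label{R}
R_j=(f_j\D+g_j)(\partial-p_j)^{-1},\qquad g_j=\frac{\zeta_j}{1-\zeta_j}f_j'.
\end{equation}
The second order equation is
\[
R_{12}\D-\zeta\D R_{12}=(1+\zeta)f_{12}+(1+\zeta_1)\zeta_2f_1R_2+(1+\zeta_2)\zeta_1f_2R_1 .
\]
Take $R_{12}=(F\D+G)(\partial-p_2)^{-1}+(1\leftrightarrow2)$. With $c=(1+\zeta_1)\zeta_2$ we need
\[
(1-\zeta)G-\zeta F'=cf_1f_2,\qquad (1+\zeta)p_2F-\zeta G'=cf_1g_2 .
\]
Elimination of $G$ gives
\[
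[(1-\zeta^2)p_2-\zeta^2(\kappa_1+\kappa_2)]F=c[\zeta(f_1f_2)'+(1-\zeta)f_1g_2].
\]
After division by $\zeta_2^2(1-\zeta_1^2)$ this reads $(q_2-p_1)F=f_1*f_2$, in agreement with (\ref{f12}). So the $W_i$ exist, and $\Lambda_i=W_i\D W_i^{-1}$.

Now write $t=t_k$ and $T_i=(W_{i,t}+W_i\partial^k)W_i^{-1}$. Then $A_{i,t}=T_iA_i-A_iT_{i+1}$. The first order terms of $T_i$ are multiples of
\[
(f_j\D+g_j)\big(\Omega_j+\partial^k-(\partial+\kappa_j)^k\big)(\partial-p_j)^{-1},
\]
which is a differential operator. Hence $(T_i)_-=\epsilon_1\epsilon_2\zeta^iV$ with $(V\D-\zeta\D V)_-=0$. Since $\zeta\ne\pm1$, this equation determines $V$ recursively from $\sres V$. So $V$ has the form (\ref{R}), with its pole at $\partial=\zeta^2(\kappa_1+\kappa_2)/(1-\zeta^2)$. But by construction $V$ is rational in $\partial$ with poles among $p_1$, $p_2$, $p_1-\kappa_2$, $p_2-\kappa_1$. For generic wave numbers this forces $V=0$. Thus $W_{i,t}W_i^{-1}=-(\Lambda_i^{2k})_-$, and taking $\sres$ gives (\ref{mod}). The statement on one wave is the case $\epsilon_2=0$.
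\end{pf}

We return to the constrained system. Its plane waves are sums of the waves
\[
v(\zeta,f)=v(\zeta^{-1},-f):\qquad \omega_i=(\zeta^i-\zeta^{-i})f .
\]
We call $\{\zeta,\zeta^{-1}\}$ the \emph{type} of such a wave. The system (\ref{mod}) is invariant under $i\mapsto i+1$. So for $v_j=v(\zeta_j,f_j)$ and $\zeta_1\zeta_2\neq1$, Proposition \ref{two} gives $K^{(1)}(v_j)=\Omega_jv_j$ and
\begin{equation}\label{K2}
K^{(2)}(v_1,v_2)=\big(\Omega_1+\Omega_2-\Omega(\zeta_1\zeta_2,\kappa_1+\kappa_2)\big)\,v(\zeta_1\zeta_2,f_{12})+v(\zeta_1/\zeta_2,\cdots).
\end{equation}
As $N$ is odd, the last term is zero or has a different type from the first.

From now on we fix a flow $t=t_k$ with
\begin{equation}\label{k}
k>1,\qquad \gcd(k,2N)=1 .
\end{equation}

\begin{proposition}\label{disp}
Let $d\ge2$. If $\sum_{j=1}^d\Omega(\zeta_j,\kappa_j)$ vanishes identically on $\sum\kappa_j=0$, then $d=2$ and $\zeta_2=\zeta_1^{\pm1}$.
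\end{proposition}

\begin{pf}
By (\ref{k}) no $\Omega(\zeta_j,\cdot)$ is zero. If $d\ge3$, eliminating $\kappa_d$ produces a nonzero multiple of $\kappa_1^{k-1}\kappa_2$. The case $d=2$ is covered by a theorem of Beukers (see \cite{vdk}), but under (\ref{k}) there is a short argument. Put $y=(1-\zeta_1^2)/(1-\zeta_2^2)$. The hypothesis says that the automorphism $\zeta\mapsto\zeta^k$ of the $N$-th cyclotomic field sends $y$ to $y^k$. Iterating, we get $y^{k^r}=y$ for some $r\geq1$. Hence $|y|=1$, so $\zeta_2^2=\zeta_1^{\pm2}$ and $\zeta_2=\zeta_1^{\pm1}$.
\end{pf}

The product $*$ becomes simple in suitable coordinates. Below, $s_1,s_2,s_3$ always denote distinct complex numbers with the same $N$-th power. For $e=(b,\alpha)$, with $b$ even and $\alpha$ odd, put
\[
[e]_{12}=[e]_{s_1,s_2}=v\Big(\frac{s_2}{s_1},\ \exp\big((s_1^2-s_2^2)x\big)\big(\alpha+\theta(s_1-s_2)b\big)\Big).
\]
This wave has $q=s_1^2$ and $p=s_2^2$. With $\iota=\sqrt{-1}$, the identity $v(\zeta,f)=v(\zeta^{-1},-f)$ becomes
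\begin{equation}\label{flip}
[(b,\alpha)]_{s_1,s_2}=[(-\iota b,-\alpha)]_{\iota s_2,\iota s_1}.
\end{equation}
The waves $[e_1]_{12}$ and $[e_2]_{23}$ lie on the pole $q_2=p_1$ of (\ref{f12}). For them the coefficients in $f_1*f_2$ are $s_2/(s_1-s_2)$ and $s_2/(s_2-s_3)$, and expansion in $\theta$ gives
\begin{equation}\label{prod}
v(\zeta_1\zeta_2,f_1*f_2)=s_2[e_1e_2]_{13},\qquad
e_1e_2:=(b_1b_2+\alpha_1\alpha_2,\ b_1\alpha_2+\alpha_1b_2).
\end{equation}
This product will lead to two functional equations. We write $\mu_{12}=\mu(s_1,s_2)$, and so on.

\begin{proposition}\label{fun}
Let $\mu,\nu$ be homogeneous of integer degree $n$.

(a) If $\mu_{13}=\mu_{12}+\mu_{23}$ for all triples, then $\mu_{12}=c(s_1^n-s_2^n)$ for a constant $c$.

(b) If $\nu$ is symmetric and $\mu_{13}=\nu_{12}-\nu_{23}$ for all triples, then $\mu_{12}=c(s_1^n-s_2^n)$ and $\nu_{12}=c(s_1^n+s_2^n)$ for a constant $c$.
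\end{proposition}

\begin{pf}
(a) Exchanging $s_2$ and $s_3$ shows that $\mu$ is antisymmetric. With $\mu(s,s)=0$, the equation then holds for coinciding arguments too. Averaging over $s_3$ gives $\mu_{12}=g(s_1)-g(s_2)$ with $g$ homogeneous of degree $n$.

(b) The sum $\mu_{13}+\nu_{13}=\nu_{12}+\nu_{13}-\nu_{23}$ is symmetric in $s_2,s_3$. So it depends on $s_1$ only, and equals $2cs_1^n$. As $\mu$ is antisymmetric, also $\nu_{13}-\mu_{13}=2cs_3^n$.
\end{pf}

\section{Conserved Quantities}
Since $\Lambda_t=[B_k,\Lambda]$, the fermionic quantities
\[
H_n=\Str\Lambda^n,\qquad n=1,3,5,\dots,
\]
of weight $n/2$ are conserved. To find bosonic ones we expand $\D$ in powers of $\Lambda$, as is done for ordinary Lax equations \cite{wil}:
\begin{equation}\label{exp}
\D=\sum_{n\ge-1}c_n\Lambda^{-n},\qquad c_{-1}=1 .
\end{equation}
The $c_n$ are differential polynomials of parity $n+1$. For odd $w\geq1$ define
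\begin{equation}\label{Iw}
I_w=\int\Big(c_{2w}+2\theta c_{2w+1}+\sum_{\substack{n_1+n_2=2w\\ n_1,n_2>0\ \mathrm{odd}}}c_{n_1}\D^{-1}c_{n_2}\Big)\dxt ,
\end{equation}
where $\D^{-1}c$ means the function $\partial^{-1}c'$. This is a weakly nonlocal functional of weight $w$. Nonlocal charges built with $\D^{-1}$ are known for the supersymmetric KdV equation \cite{dm,ars}. Finally let
\[
\E=\{n>0:\ n\equiv3 \ (\mathrm{mod}\ 4),\ N\nmid n\}.
\]

\begin{theorem}\label{main}
Let $N\ge3$ be odd and let $k$ satisfy (\ref{k}). The local conserved quantities of the flow $t_k$ have a basis consisting of the fermionic quantities $H_n$, $n\in\E$, and the bosonic quantities
\[
I_1,\ I_3,\ I_5\quad\text{if }N=3;\qquad I_1,\ I_5\quad\text{if }N=7;\qquad I_1\quad\text{otherwise}.
\]
All of them are conserved by the whole hierarchy.
\end{theorem}

The proof needs three propositions.

\begin{proposition}\label{cons}
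Each $I_w$ is conserved by all flows (\ref{flow}). For odd $n>0$,
\begin{equation}\label{cH}
\int c_n\dxt=-\frac1nH_n .
\end{equation}
\end{proposition}

\begin{pf}
Put $z=\Lambda^2$, and in series in $z$ keep all coefficients on the left. Then (\ref{exp}) reads $\D=\rho+(1+h)\Lambda$, where
\[
\rho=\sum_{n\ge0\ \mathrm{even}}c_nz^{-n/2},\qquad h=\sum_{n>0\ \mathrm{odd}}c_nz^{-(n+1)/2}.
\]
Write an even operator as $Y=\sum y_j\Lambda^j=\tau(z)+\beta(z)\Lambda$. We have
\[
\sum_nc_n[Y,\Lambda^{-n}]=\sum_nc_nY\Lambda^{-n}-\D Y
=\sum_{n,j}\big(c_ny_j-(-1)^jy_jc_n\big)\Lambda^{j-n}-\sum_jy_j'\Lambda^j .
\]
The bracket equals $2c_ny_j$ if $n$ and $j$ are both odd, and vanishes otherwise. Multiplying series as if $z$ were a scalar, we obtain
\begin{equation}\label{key}
\sum_nc_n[Y,\Lambda^{-n}]=\big(2(1+h)\beta z-\tau'\big)-\beta'\Lambda .
\end{equation}
The left side of (\ref{exp}) is fixed, so a variation $\delta\Lambda=[Y,\Lambda]$ gives
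\begin{equation}\label{var}
\delta h=\beta',\qquad \delta\rho=\tau'-2(1+h)\beta z .
\end{equation}
Take $Y=B_k$ and regard $z$ as a parameter. Integration by parts gives $\int\theta\beta'=\int\beta$ and $\int\beta'\D^{-1}h=\int h\beta$. Hence $\int(\rho+2z\theta h+zh\D^{-1}h)\dxt$ is conserved. Its coefficient of $z^{-w}$ is $I_w$.

We prove (\ref{cH}) for $\Lambda=\D+\sum_{j\ge0}\lambda_j\D^{-j}$ with independent superfields $\lambda_j$. Both sides have the linear part $-\int\lambda_n$. Both are invariant under $\delta\Lambda=[Y,\Lambda]$ for every even $Y$ of order $\le0$, the left side by (\ref{var}). So if their difference had a first nonzero symbol, it would have degree at least two and would vanish whenever one argument is of the form $[Y,\D]$. But for odd $F$ and even $G$,
\[
[(F\D^{-1}+G)\partial^{-j},\D]=(2F-G'-F'\D^{-1})\partial^{-j},
\]
so every plane wave with $\kappa\ne0$ is of this form. The difference is therefore zero.
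\end{pf}

\begin{proposition}\label{bound}
The weakly nonlocal conserved quantities of the modified flow of a given weight $w>0$ form a space of dimension at most one. This space is zero unless $w$ is an odd integer or $2w\in\E$.
\end{proposition}

\begin{pf}
Let $I$ be such a quantity. Linear functionals of $\omega$ have weight $0$ or $-\frac12$, so $I^{(1)}=0$. By (\ref{chain}), the first nonzero symbol satisfies $(\sum\Omega_j)I^{(d)}=0$. Proposition \ref{disp} shows that $I$ is determined by $I^{(2)}$, and that $I^{(2)}$ vanishes on two waves of different types. Thus $I$ is determined by the bilinear forms
\[
C_{12}(e,\hat e)=\frac{s_1s_2}{s_1^2-s_2^2}\,I^{(2)}([e]_{12},[\hat e]_{21})=-C_{21}(\hat e,e),
\]
which are homogeneous of degree $2w$ in $(s_1,s_2)$.

Take three waves with $\zeta_1\zeta_2\zeta_3=1$ and $\kappa_1+\kappa_2+\kappa_3=0$. Insert (\ref{K2}) in (\ref{chain}) and divide by $\Omega_1+\Omega_2+\Omega_3\not\equiv0$. This gives
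\begin{equation}\label{cubic}
I^{(3)}(v_1,v_2,v_3)+\sum_{\mathrm{cyclic}}I^{(2)}\big(v_3,v(\zeta_1\zeta_2,f_{12})\big)=0 .
\end{equation}
Fix $s_1,s_2,s_3$ with $s_{j+1}=\zeta_js_j$. In the plane $\sum\kappa_j=0$, the linear forms
\[
\Delta_3=q_2-p_1,\qquad\Delta_1=q_3-p_2,\qquad\Delta_2=q_1-p_3
\]
vanish at the point $q_j=s_j^2$. They satisfy $\sum\Delta_j=0$ and $\Delta_3s_2^{-2}+\Delta_1s_3^{-2}+\Delta_2s_1^{-2}=0$. Hence
\[
\Delta_3:\Delta_1:\Delta_2=(s_1^{-2}-s_3^{-2}):(s_2^{-2}-s_1^{-2}):(s_3^{-2}-s_2^{-2}).
\]
The other denominators from (\ref{f12}), and all the $\kappa_j$, are nonzero at this point. In particular $I^{(3)}$ is regular there. By (\ref{prod}), the vanishing of the residue of (\ref{cubic}) means
\begin{equation}\label{triad}
C_{31}(e_3,e_1e_2)+C_{12}(e_1,e_2e_3)+C_{23}(e_2,e_3e_1)=0 .
\end{equation}

If $I$ is bosonic, then $C_{12}=\mu_{12}b\hat b+\nu_{12}\alpha\hat\alpha$, with $\mu$ antisymmetric and $\nu$ symmetric. The coefficient of $b_3\alpha_1\alpha_2$ in (\ref{triad}) gives $\mu_{13}=\nu_{12}-\nu_{23}$. By Proposition \ref{fun}(b), $C$ is unique up to a factor. By (\ref{flip}), $(\mu,\nu)=-(-1)^w(\mu,\nu)$, so $C=0$ unless $w$ is odd.

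If $I$ is fermionic and $n=2w$, then $C_{12}=\mu_{12}b\hat\alpha-\mu_{21}\alpha\hat b$. The coefficient of $b_1\alpha_2b_3$ gives $\mu_{31}+\mu_{12}=\mu_{32}$. So $\mu_{12}=c(s_1^n-s_2^n)$, which is zero if $N\mid n$. By (\ref{flip}), $\mu=\iota^{n+1}\mu$, so $\mu=0$ unless $n\equiv3\pmod4$.
\end{pf}

\begin{proposition}\label{nonzero}
If $n\in\E$, then $\tilde H_n^{(2)}\ne0$. For all other odd $n>0$, $H_n=0$.
\end{proposition}

\begin{pf}
The second claim follows from Propositions \ref{bound} and \ref{miura}(b). For the first, let $n=2l+1$ with $l$ odd. In an odd product the factors can be permuted cyclically under $\Str$ without signs. Therefore
\[
\delta\tilde H_n=\frac nN\Str(\Lambda_0^{n-N}\delta Q_0)=\frac nN\sum_i\int\delta\psi_i\,\sres(A_i^{-1}\Lambda_i^n)\dxt .
\]
On the wave $\omega_i=\zeta^if$ we have, to first order, $A_i^{-1}\Lambda_i^n=W_{i+1}\partial^lW_i^{-1}$. By (\ref{R}) its super residue is $\zeta^i(\zeta p^l-q^l)f=\zeta^i(\zeta^n-1)q^lf$. The replacement $\zeta\to\zeta^{-1}$ changes $q$ into $-p$. So on $v(\zeta,f)$ the linear part of the super residue is
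\[
(\zeta^i-\zeta^{-1-i})(\zeta^n-1)q^lf .
\]
For primitive $\zeta$ this pairs nontrivially with a variation whose only nonzero entries are $\delta\psi_0=-\delta\psi_{-1}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Propositions \ref{miura}(b) and \ref{bound}, each weight carries at most one local conserved quantity up to a factor. Together with Proposition \ref{nonzero} this settles all weights except the odd integers $w$.

Write $c_n=c_n^0+\theta c_n^1$. Up to local terms, $I_w$ equals $\sum\int c_{n_1}^1\partial^{-1}c_{n_2}^1\dx$. Suppose first that $2w$ is a sum of two elements of $\E$. By (\ref{cH}), the residue of $\tilde I_w^{(4)}$ at $\kappa_1+\kappa_2=0$ is
\[
\sum_{n_1+n_2=2w}\frac2{n_1n_2}\,\tilde H^{(2)}_{n_1}(v_3,v_4)\,\tilde H^{(2)}_{n_2}(v_1,v_2).
\]
The factor $2$ appears because $\partial^{-1}$ may act on $v_1,v_2$ or on $v_3,v_4$. These contributions are equal, since $\kappa_3+\kappa_4=-(\kappa_1+\kappa_2)$ and the $c_n^1$ anticommute. The terms of the sum have different degrees in $\kappa_1$, and at least one is nonzero by Proposition \ref{nonzero}. Thus $\tilde I_w$ spans the space in Proposition \ref{bound}, and one of its symbols has a pole. A local conserved quantity $I$ of weight $w$ must then have $\tilde I=0$, so $I=0$.

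Suppose next that $2w$ is not such a sum. Then in every term one of $c^1_{n_1},c^1_{n_2}$ is a total derivative, and $I_w$ is local.

It remains to see when the second case occurs. The numbers $3,7,11$ are distinct modulo $N$, so one of them is congruent to neither $0$ nor $2w$. Hence every $w\ge7$ falls under the first case. For $w=5$ the only possible decomposition is $3+7$, for $w=3$ it is $3+3$, and for $w=1$ there is none. So $I_w$ is local exactly in the cases listed in the theorem.

These local $I_w$ are nonzero. In (\ref{Iw}) only the term $2\theta c_{2w+1}$ is not invariant under supersymmetry, so $SI_w$ is a nonzero multiple of $H_{2w+1}$. This covers all cases except $N=3$, $w=1$. There $c_1=0$, $c_2=-\phi$ and $c_3=\frac13\phi'$, so $I_1=-\frac13\int u\dx$.
\end{pf}

For the sSK equation, $I_1,I_3,I_5$ are proportional to the functionals (\ref{three}). By the theorem it suffices to check that these are conserved. Let subscripts count $x$-derivatives. The first is conserved because $\xi_1\xi_3=(\xi_1\xi_2)_x$, and the second because $\int(u\xi_2)_x\xi_1\dx=0$. The time derivative of the third is
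\[
\int\Big[u_t\big(u_2+\tfrac12u^2+\xi\xi_1\big)+\xi_t\big(\xi_3+2u\xi_1+u_1\xi\big)\Big]\dx .
\]
Insert (\ref{comp}). The terms without $\xi$ give zero, as for the classical equation, and those without $u$ form a total derivative. After integration by parts, the remaining terms of degree one, two and three in $u$ are, up to an overall sign,
\begin{gather*}
5u(\xi_1\xi_5+2\xi_2\xi_4)-u(\xi\xi_6+4\xi_1\xi_5+5\xi_2\xi_4)+u(\xi\xi_6-\xi_1\xi_5)-5u\xi_2\xi_4=0,\\
-15uu_1\xi_1\xi_2-5uu_2\xi\xi_2+(15uu_1\xi_1\xi_2+5uu_2\xi\xi_2)=0,\\
5u^2u_1(\xi\xi_1+\xi_1\xi)=0 .
\end{gather*}

\noindent{\bf Remark:} Of the three quantities (\ref{three}) only $\int u\dx=\int\phi\dxt$ is invariant under supersymmetry. Its conservation is implicit in the potential form of (\ref{ssk}) used in \cite{mlx}. The other two are superpartners of the quantities $H_7$ and $H_{11}$ of \cite{tl}, and cannot be written as superspace integrals without explicit $\theta$.

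\section{Symmetries}
For $N=3$, let $X$ be the odd derivation which anticommutes with $\D$ and satisfies
\begin{equation}\label{X}
X\phi=\phi'_{xx}+\phi'^2+\phi\phi_x .
\end{equation}
Then $X\phi'=-(\phi_{xxx}+3\phi'\phi_x-\phi'_x\phi)$. Applying $X$ to the three terms of (\ref{X}) gives
\begin{align*}
X(\phi'_{xx})&=-\phi_{xxxxx}-3\phi'\phi_{xxx}-5\phi'_x\phi_{xx}-\phi'_{xx}\phi_x+\phi'_{xxx}\phi,\\
X(\phi'^2)&=-2\phi'\phi_{xxx}-6\phi'^2\phi_x+2\phi'\phi'_x\phi,\\
X(\phi\phi_x)&=\phi'_{xx}\phi_x+\phi'^2\phi_x-\phi'_{xxx}\phi-2\phi'\phi'_x\phi .
\end{align*}
Their sum is $\phi_t$ as given by (\ref{ssk}). Thus
\[
X^2=\partial_t ,
\]
and in particular $X$ is a local symmetry of weight $\frac52$.

\begin{theorem}\label{sym}
Let $N\ge3$ be odd and let $k$ satisfy (\ref{k}). The local symmetries of nonnegative weight of the flow $t_k$ have a basis consisting of the flows $\partial_{t_l}$ with $l$ odd and $N\nmid l$, the supersymmetry $S$ and, only for $N=3$, the derivation $X$.
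\end{theorem}

\begin{pf}
\emph{Upper bound.} Let $Z$ be a weakly nonlocal symmetry of weight $w\ge0$. Its values on the fields have no constant terms. If $Z$ is odd, we multiply it by an odd constant $\eta$. By Proposition \ref{miura}(a) with $a_i=0$, we can lift $Z$, symbol by symbol, to a unique formal symmetry $\hat Z$ of the modified flow. The symbols of $\hat Z$ have poles only where a sum of wave numbers vanishes.

Let $\hat Z^{(d)}$ be the first nonzero symbol. Its component of type $\{\zeta,\zeta^{-1}\}$ is annihilated by $\sum\Omega_j-\Omega(\zeta,\sum\kappa_j)$. By Proposition \ref{disp}, applied to $d+1$ waves, $d=1$ and $\hat Z^{(1)}$ preserves types. So $Z$ is determined by the linear maps $Z_{12}$ with $\hat Z^{(1)}[e]_{12}=[Z_{12}e]_{12}$. They are homogeneous of degree $2w$.

Consider the quadratic part of $[\hat Z,K]=0$, take its component along $v(\zeta_1\zeta_2,\cdot)$, and divide by the frequency factor in (\ref{K2}). Write $\Phi(v_1,v_2)=v(\zeta_1\zeta_2,f_{12})$. We find that this component of $\hat Z^{(2)}(v_1,v_2)$ equals
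\[
\Phi(\hat Z^{(1)}v_1,v_2)+\Phi(v_1,\hat Z^{(1)}v_2)-\hat Z^{(1)}\Phi(v_1,v_2).
\]
It has no pole at $q_2=p_1$, so (\ref{prod}) gives
\begin{equation}\label{der}
Z_{13}(e_1e_2)=(Z_{12}e_1)e_2+e_1(Z_{23}e_2).
\end{equation}

For integer $w$ we have $Z_{12}(b,\alpha)=(\mu_{12}b,\nu_{12}\alpha)$, and (\ref{der}) implies $\mu_{13}=\mu_{12}+\mu_{23}=\nu_{12}+\nu_{23}$. The difference $\chi=\nu-\mu$ satisfies $\chi_{12}=-\chi_{23}=\chi_{31}=-\chi_{12}$. Hence $\nu_{12}=\mu_{12}=c(s_1^{2w}-s_2^{2w})$. This vanishes if $N\mid w$, and by (\ref{flip}) it also vanishes if $w$ is even. In the other cases it is the linear part of $c\,\partial_{t_w}$, so $Z=c\,\partial_{t_w}$, and $\partial_{t_w}\neq0$.

For half-integer $w$ we have $Z_{12}(b,\alpha)=(\eta\nu_{12}\alpha,\eta\mu_{12}b)$. The coefficients of $b_1\alpha_2$ and $\alpha_1\alpha_2$ in (\ref{der}) give
\[
\nu_{13}=\mu_{12}+\nu_{23},\qquad \mu_{13}=\nu_{12}-\nu_{23}.
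\]
Exchanging $s_2$ and $s_3$ in the first equation and comparing with the second shows that $\nu$ is symmetric. By Proposition \ref{fun}(b), $Z$ is unique up to a factor. By (\ref{flip}) it vanishes unless $\iota^{2w}=\iota$, that is, unless $w=j+\frac12$ with $j$ even.

\smallskip
\emph{Construction of the odd candidates.} For even $j\ge0$ put
\[
Y=\eta\Lambda^{2j+1}+2\theta\eta\Lambda^{2j+2}+2\sum_{n>0\ \mathrm{odd}}(\D^{-1}c_n)\eta\Lambda^{2j+1-n}.
\]
At $Q=\D^N$ this is the skew-adjoint operator $\eta(\partial_\theta-\theta\partial)\partial^j$. Dressed operators of this kind are familiar from the super KP hierarchy \cite{sta}. In the notation of (\ref{key}) we have $\beta=\eta z^j$ and $\tau=2(\theta+\D^{-1}h)\eta z^{j+1}$, so the right side of (\ref{key}) vanishes. The left side is $[Y,\Lambda]$ plus terms of lower order than $[Y,\Lambda]$. Hence $[Y,\Lambda]=0$.

An operator which commutes with $\Lambda$ and vanishes at $Q=\D^N$ is zero, because its first nonzero symbol would commute with $\partial$. Applied to $Y+Y^*$ and to $Y_t-[B_k,Y]$, this gives $Y^*=-Y$ and $Y_t=[B_k,Y]$. Therefore
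\[
Z_jQ=[Y_+,Q]=-[Y_-,Q]
\]
is a variation that preserves the form of $Q$. It commutes with the flow, since
\[
(Y_+)_t+[Y_+,B_k]=[B_k,Y_-]_+=[\Lambda^{2k},Y_-]_+=[Y_+,\Lambda^{2k}]_+=Z_jB_k .
\]
So $Z_j$ is a weakly nonlocal symmetry of weight $j+\frac12$, and it does not depend on $k$.

\smallskip
\emph{Locality.} By (\ref{cH}) and Proposition \ref{nonzero}, $\D^{-1}c_n$ is local for odd $n\notin\E$. Thus, up to local terms,
\[
Z_jQ=2\sum(\D^{-1}c_n)\,\eta\,\frac{\partial Q}{\partial t_l},
\]
where the sum is over the pairs $(l,n)$ with $2l+n=2j+1$, $l>0$ odd, $N\nmid l$ and $n\in\E$. The residue of $Z_j^{(d+1)}$ at $\kappa_1+\dots+\kappa_d=0$ is a combination, with nonzero coefficients, of the products $H_n^{(d)}(v_1,\dots,v_d)\,(Q_{t_l})^{(1)}(v_{d+1})$. These cannot cancel, because the $H_n$ have different weights. So if the sum is not empty, some symbol of $Z_j$ has a pole, and by uniqueness there is no local symmetry of weight $j+\frac12$.

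For $j\ge6$, consider $l=1,3,5$. At most one of these $l$, and at most one of the corresponding $n$, is divisible by $N$. So the sum is not empty. For $j=4$ it contains $(1,7)$ if $N\ne7$, and $(3,3)$ if $N=7$. For $j=2$ it contains $(1,3)$ unless $N=3$. This leaves weight $\frac12$, where we have $S$, and weight $\frac52$ for $N=3$.

In the latter case we must check that $X$ commutes with every $\partial_{t_k}$. Both commute with $\partial_{t_5}$. So their commutator is a local symmetry of the flow $t_5$ of weight $k+\frac52$, and we have just shown that such a symmetry is zero.
\end{pf}

\noindent{\bf Remarks:}
\begin{enumerate}
\item A local odd derivation with square $\partial_{t_k}$ is a symmetry, and it has a component of weight at least $k/2$. So among the flows satisfying (\ref{k}), for all $N$, the sSK equation is the only one with a local odd square root.
\item For $N=3$ the derivations of negative weight that commute with $\partial$ are spanned by $(\delta\xi,\delta u)=(1,0)$, $(0,1)$ and $(0,\xi)$. By (\ref{comp}) only the first is a symmetry. Adding this shift of $\xi$ to the list in Theorem \ref{sym} gives all local symmetries of (\ref{ssk}). The even ones are the flows expected from \cite{tl,tw}.
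\item The right side of (\ref{X}) equals $\frac12\Pi\partial^{-1}\Pi(1)$, where $\Pi=\D\partial^2+2\partial\phi+2\phi\partial+\D\phi\D$ and $\Pi\partial^{-1}\Pi$ is the odd Hamiltonian operator of \cite{pop}. It differs from the flows with odd times displayed there. Those have weights $\frac72$ and $\frac{11}2$, so by Theorem \ref{sym} they do not commute with (\ref{ssk}).
\end{enumerate}

\section{Conclusion}
We have found all polynomial local conserved quantities, and all local symmetries of nonnegative weight, of the sSK hierarchy and its analogues of every odd order. A bosonic conserved quantity exists in each odd weight $w$, and it is local exactly when $2w$ is not a sum of two elements of $\E$. A similar condition on the odd symmetries singles out the sSK equation, which has the square root (\ref{X}).

Densities that are not polynomial, or that depend explicitly on $x$ and $t$, are not covered. Neither is a single flow with $1<\gcd(k,N)<N$ taken on its own. Some of its waves have zero frequency, and we do not know whether it has further conserved quantities.

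\begin{thebibliography}{99}
\bibitem{tl} K. Tian and Q. P. Liu, A supersymmetric Sawada-Kotera equation, Phys. Lett. A 373 (2009) 1807; arXiv:0802.4011.
\bibitem{pop} Z. Popowicz, Odd Hamiltonian structure for supersymmetric Sawada-Kotera equation, arXiv:0902.2861.
\bibitem{lpt} Q. P. Liu, Z. Popowicz and K. Tian, Supersymmetric reciprocal transformation and its applications, J. Math. Phys. 51 (2010) 093511.
\bibitem{mlx} H. Mao, Q. P. Liu and L. Xue, Supersymmetric Sawada-Kotera equation: B\"acklund-Darboux transformations and applications, arXiv:1802.04922.
\bibitem{tw} K. Tian and J. P. Wang, Symbolic representation and classification of $N=1$ supersymmetric evolutionary equations, arXiv:1607.03947.
\bibitem{mr} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. 98 (1985) 65.
\bibitem{uyi} K. Ueno, H. Yamada and K. Ikeda, Commun. Math. Phys. 124 (1989) 57.
\bibitem{fr} J. M. Figueroa-O'Farrill and E. Ramos, Commun. Math. Phys. 145 (1992) 43.
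\bibitem{rs} E. Ramos and S. Stanciu, Nucl. Phys. B 427 (1994) 338.
\bibitem{gd} I. M. Gel'fand and L. A. Dikii, Russian Math. Surveys 30:5 (1975) 77.
\bibitem{sw} J. A. Sanders and J. P. Wang, J. Differential Equations 147 (1998) 410.
\bibitem{zs} V. E. Zakharov and E. I. Schulman, Physica D 1 (1980) 192.
\bibitem{kw} B. A. Kupershmidt and G. Wilson, Invent. Math. 62 (1981) 403.
\bibitem{vdk} P. H. van der Kamp, Global classification of two-component approximately integrable evolution equations, arXiv:0710.2233.
\bibitem{wil} G. Wilson, Quart. J. Math. Oxford 32 (1981) 491.
\bibitem{dm} P. Dargis and P. Mathieu, Phys. Lett. A 176 (1993) 67.
\bibitem{ars} S. Andrea, A. Restuccia and A. Sotomayor, On the non-abelian superalgebra spanned by the conserved quantities of $N=1$ supersymmetric Korteweg-de Vries equation, arXiv:0911.5011.
\bibitem{sta} S. Stanciu, Commun. Math. Phys. 165 (1994) 261.
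\end{thebibliography}

\end{document}
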